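\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmBp}{Theorem B$'$}
\newtheorem*{thmC}{Theorem C}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Automatic sets, their powers, and recurrence}
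\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of recurrence of every set of integers recognized by a finite automaton. Such a set is a set of recurrence exactly when it contains a multiple of every positive integer. It is a set of $2$-recurrence exactly when it contains more than polylogarithmically many multiples of every positive integer, and then it and all its powers are sets of recurrence of every order. Both conditions are decidable. For this class of sets we thus answer positively the two questions of Frantzikinakis, Lesigne and Wierdl about squares. One ingredient is a sufficient condition for recurrence that involves no equidistribution. It shows that $\{2\cdot5^c-5^b-5^a\colon a<b<c\}$ is a set of recurrence but not a van der Corput set, which gives a short and explicit proof of a theorem of Bourgain.
\end{abstract}

\maketitle
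\setcounter{tocdepth}{1}
\tableofcontents

\section{Motivation, earlier work}

A set $R\subset\N$ is \emph{$\ell$-intersective} if every set of integers of positive upper density contains a progression $x,x+r,\ldots,x+\ell r$ with $r\in R$. For $\ell=1$ one says \emph{intersective}. Testing against $m\Z$ shows that an intersective set contains a multiple of each $m\in\N$. We call sets with this property \emph{divisible}. In 1978 Kamae and Mend\`es France (\cite{KM}) proved that for the positive values of an integer polynomial, divisibility is also sufficient.

For general sets the picture is much less tidy. The spectral method of \cite{KM} detects only the van der Corput sets, and Bourgain (\cite{Bo}) constructed an intersective set outside this class. K\v{r}\'i\v{z} (\cite{Kr}) separated intersectivity from its coloring analog. For $\ell\geq2$, Frantzikinakis, Lesigne and Wierdl (\cite{FLW}) conjectured a sufficient condition in terms of equidistribution on nilmanifolds, and proved it for sets of positive density. They showed that the powers $R^j=\{r^j\colon r\in R\}$ can be $\ell$-intersective for any prescribed set of exponents $j$. They also asked two questions. If $R$ is $2$-intersective, is $R^2$ intersective? If $R$ is $\ell$-intersective for all $\ell$, is the same true of $R^2$? Griesmer (\cite{Gr}) answered the first one negatively, and Alweiss (\cite{Al}) showed that nilsystems do not supply all the obstructions to multiple recurrence.

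We give necessary and sufficient conditions, for every $\ell$, in a class of sets that contains many of density zero and many that are not equidistributed. A set $R\subset \N$ is \emph{automatic} if, for some $k\geq 2$, the base $k$ expansions of its elements form a regular language (see \cite{AS}). A set is \emph{sparse} if it has $O((\log N)^C)$ elements up to $N$, for some $C$.

\begin{thmA}
An automatic set is intersective if and only if it is divisible.
\end{thmA}

\begin{thmB}
An automatic set $R$ is $2$-intersective if and only if none of the sets $R\cap m\N$, $m\in \N$, is sparse. In this case $R^j$ is $\ell$-intersective for all $j,\ell\in\N$. In the opposite case no power $R^j$ is $2$-intersective.
\end{thmB}

So the order of recurrence of an automatic set is $0$, $1$ or $\infty$, whereas every order occurs among general sets (\cite{FLW0}). In the Appendix we show that this order can be computed from the automaton. Theorem~B answers both questions of \cite{FLW} positively for automatic sets. Our methods stop short of arbitrary sets, and we do not settle the conjecture of \cite{FLW} or their second question in that generality.

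Several parts of the class have been studied before. Bergelson, Ku\l aga-Przymus, Lema\'nczyk and Richter (\cite{BKLR}) gave a divisibility criterion for rationally almost periodic sets of positive density, which applies to synchronizing automata. The decomposition of Byszewski, Konieczny and M\"ullner (\cite{BKM}) is also suited to positive density. Sets with restricted digits, one of which is $0$, contain IP sets and so fall under the theorems of \cite{FK} and \cite{BM}. Averages along such sets were studied by Kra and Shalom (\cite{KS}) and by Burgin, Fragkos, Lacey, Mena and Reguera (\cite{BFLMR}). These last two papers are the closest to Section~\ref{S:multiple}.

A simple example for Theorem~B is the set of integers whose decimal expansion is a $3$ followed by zeros and ones. It has density zero and contains no solution of $x+y=z$, and all its powers are $\ell$-intersective for every $\ell$.

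\section{Main results}

\subsection{Single recurrence along automatic sets}
A \emph{system} is a Lebesgue probability space $(X,\mu)$ with an invertible measure preserving transformation $T$, or with several commuting ones.

\begin{definition}
A set $R\subset\N$ is a \emph{set of recurrence} if, for every system and every $A$ with $\mu(A)>0$, we have $\mu(A\cap T^{-r}A)>0$ for some $r\in R$. It is a set of \emph{strong recurrence} if $R$ is infinite and we always have $\limsup_{r\in R}\mu(A\cap T^{-r}A)>0$.
\end{definition}

By Furstenberg's correspondence principle (\cite{Fu}), Theorem~A follows from the next statement.

\begin{thmAp}
Every divisible automatic set is a set of strong recurrence.
\end{thmAp}

In particular, recurrence for rotations, topological recurrence and measurable recurrence, the notions compared in \cite{Ka} and \cite{Kr}, coincide for automatic sets.

\subsection{Multiple recurrence along automatic sets and their powers}
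We say that $R$ is \emph{richly divisible} if none of the sets $R\cap m\N$ is sparse. Theorem~B follows from the next statement and the correspondence principle.

\begin{thmBp}
For an automatic set $R$ the following are equivalent.
\begin{enumerate}
\item[(i)] $R$ is richly divisible.
\item[(ii)] For some $j\in\N$, every finite coloring of $\N$ has a monochromatic three-term progression with difference in $R^j$.
\item[(iii)] For all integer polynomials $p_1,\ldots,p_\ell$ with zero constant term, every system, and every $A$ with $\mu(A)>0$, there is $c>0$ such that
$$\mu(A\cap T^{-p_1(r)}A\cap\cdots\cap T^{-p_\ell(r)}A)\geq c\quad\text{for infinitely many } r\in R.$$
\item[(iv)] For every system $(X,\mu,T_1,\ldots,T_\ell)$ and every $A$ with $\mu(A)>0$, there is $c>0$ such that
$$\mu(A\cap T_1^{-r}A\cap\cdots\cap T_\ell^{-r}A)\geq c\quad\text{for infinitely many } r\in R.$$
\end{enumerate}
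\end{thmBp}

\subsection{A sufficient condition without equidistribution}
Sparse automatic sets are treated with the following result, which holds for arbitrary sequences. The case $s=2$ is the classical recurrence theorem for difference sets.

\begin{thmC}
Let $a_1,\ldots,a_s\colon\N\to\Z$ satisfy $a_1(n)+\cdots+a_s(n)=0$ for every $n$. For every system, set $A$, $\varepsilon>0$ and $L\in\N$, there are $n_1,\ldots,n_s$ with $n_1\geq L$ and $n_{i+1}\geq n_i+L$ such that
$$\mu\big(A\cap T^{-(a_1(n_1)+\cdots+a_s(n_s))}A\big)\geq\mu(A)^s-\varepsilon.$$
\end{thmC}

A set $R$ is a \emph{van der Corput set} if every finite positive measure on $\T$ whose Fourier coefficients vanish on $R$ has no atom at $0$. The next corollary shows that Theorem~A is out of reach of the criterion of \cite{KM}.

\begin{corollary}\label{C:Bourgain}
The automatic set $R=\{2\cdot5^c-5^b-5^a\colon 0\leq a<b<c\}$ satisfies $\limsup_{r\in R}\mu(A\cap T^{-r}A)\geq\mu(A)^3$ for every system and every $A$. It is not a van der Corput set.
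\end{corollary}

The existence of such sets is known. After Bourgain's example, Mountakis (\cite{Mo}) obtained one with strong recurrence, and Farhangi (\cite{Fa}) obtained the lower bound $\mu(A)^s$ for any given $s>2$. What is new here is the explicit set and the short proof.

\bigskip
\noindent{\bf Notation:} We write $Tf=f\circ T$ and $e(t)=e^{2\pi it}$. The symbol $\E_{n\in E}$ denotes the average over a finite set $E$, and $\widehat E(t)=\E_{n\in E}\,e(nt)$. The integer with base $k$ expansion $w$ is $[w]$. Functions on a system are bounded and real valued, except in Lemma~\ref{L:nil}.

\section{Zero-sum sequences and single recurrence}

We first let the indices be independent and identically distributed. The computation is of the logarithmic kind used to count paths in graphs (\cite{BR}, \cite{LS}).

\begin{lemma}\label{L:path}
Let $a_1,\ldots,a_s$ be as in Theorem~C, let $\nu$ be a finitely supported probability on $\N$, and put $M_i=\sum_n\nu(n)T^{a_i(n)}$. Then
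$$\int_A M_s\cdots M_1\one_A\,d\mu\geq\mu(A)^s.$$
\end{lemma}

\begin{proof}
Assume $\delta=\mu(A)>0$. Let $b_i=a_1+\cdots+a_i$, and set
$$g_0=\one_A,\qquad g_i=M_ig_{i-1},\qquad h_i=\sum_n\nu(n)T^{b_i(n)}\one_A.$$
These functions take values in $[0,1]$. Moreover $\int h_i\,d\mu=\delta$ and $h_s=\one_A$.

Choose $x\in A$ with law $\delta^{-1}\mu|_A$ and, independently, $n$ with law $\nu$. Put $x_i=T^{-b_i(n)}x$. Then $x_{i-1}=T^{a_i(n)}x_i$ and $x_0=x_s=x$. The pair $(x_i,n)$ has density $\delta^{-1}\one_A(T^{b_i(n)}y)$ with respect to $d\mu(y)\,d\nu(n)$. Hence $x_i$ has density $h_i/\delta$, and the conditional law of $n$ given $x_i$ is at most $\nu/h_i(x_i)$. It follows that
$$g_i(x_i)\geq h_i(x_i)\;\E\big(g_{i-1}(x_{i-1})\,\big|\,x_i\big).$$
Taking logarithms and using Jensen's inequality, we get
$$\E\log g_i(x_i)\geq\E\log h_i(x_i)+\E\log g_{i-1}(x_{i-1}).$$
By the convexity of $t\log t$,
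$$\E\log h_i(x_i)=\delta^{-1}\int h_i\log h_i\,d\mu\geq\log\delta.$$
For $i=s$ this term is $0$, and so is $\E\log g_0(x_0)$. Therefore $\E\log g_s(x)\geq(s-1)\log\delta$. One more use of Jensen's inequality gives $\delta^{-1}\int_Ag_s\,d\mu\geq\delta^{s-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $\sigma$ be the spectral measure of $\one_A$. Along some infinite set of $n$, the vectors $(e(a_1(n)t),\ldots,e(a_s(n)t))$ converge weakly in $L^2(\sigma)^s$ to a limit $(\varphi_1,\ldots,\varphi_s)$ with $|\varphi_i|\leq1$. By Mazur's lemma, this limit is also a norm limit of finite convex combinations of these vectors. Lemma~\ref{L:path} applies to each combination, so $\int\varphi_1\cdots\varphi_s\,d\sigma\geq\mu(A)^s$. On the other hand, with limits along the same infinite set, weak convergence gives
$$\lim_{n_1}\cdots\lim_{n_s}\int e\big((a_1(n_1)+\cdots+a_s(n_s))t\big)\,d\sigma(t)=\int\varphi_1\cdots\varphi_s\,d\sigma.$$
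It remains to choose $n_1,n_2,\ldots,n_s$ sufficiently large, in this order.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Bourgain}]
The base $5$ expansions of the elements of $R$ form the language $14^*344^*0^*$. For the lower bound apply Theorem~C to $a_1(n)=a_2(n)=-5^n$ and $a_3(n)=2\cdot5^n$.

The function $P(t)=1+\frac12\cos2\pi t-\frac12\cos4\pi t$ is nonnegative, with $\widehat P(\pm1)=1/4$ and $\widehat P(\pm2)=-1/4$. Every integer has a unique expansion $\sum d_n5^n$ with $|d_n|\leq2$. Hence the Riesz product $\rho=\prod_{n\geq0}P(5^nt)$ is a probability measure with $\widehat\rho(\sum d_n5^n)=\prod\widehat P(d_n)$. Thus $\widehat\rho=-1/64$ on $R$, and the Fourier coefficients of $\rho+\frac1{64}\delta_0$ vanish on $R$.
\end{proof}

\section{Background on automata and ergodic theory}

\subsection{Automatic sets}
If $R$ is automatic in base $k$, so is $R\cap m\N$. We use the following dichotomy for regular languages (\cite{SYZS}, \cite{GKRS}). Either the language has polynomial growth and is a finite union of languages $u_sw_s^*\cdots u_1w_1^*u_0$, or it contains $u\{w_0,w_1\}^*v$, where $w_0,w_1$ are distinct words of the same length. It is decidable which alternative holds.

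For $g\geq1$ and $K\geq2$ let
$$C_L(g,K)=\Big\{g\sum_{0\leq j<L}\epsilon_jK^j\colon\epsilon_j\in\{0,1\}\Big\}.$$

\begin{lemma}\label{L:dichotomy}
Let $R$ be automatic in base $k$.
\begin{enumerate}
\item[(i)] If $R$ is sparse, it is a finite union of sets
\begin{equation}\label{E:simple}
S=\{c_0+c_1K^{N_1}+\cdots+c_sK^{N_s}\colon0\leq N_1\leq\cdots\leq N_s\},
\end{equation}
where $K\geq 2$ is a power of $k$ and $(K-1)c_i\in\Z$.
\item[(ii)] If $R$ is not sparse, there are $g$, $K$ and integers $t_L\to\infty$ such that $t_L+C_L(g,K)\subset R$ for all $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replace the $w_i$ by suitable powers and split the exponents into residue classes, so that all $w_i$ have a common length $\lambda$. Put $K=k^\lambda$ and $N_i=n_1+\cdots+n_i$. Summing geometric series puts $[u_sw_s^{n_s}\cdots u_1w_1^{n_1}u_0]$ in the form \eqref{E:simple}.

(ii) Assume $[w_1]>[w_0]$. Take $K=k^{|w_0|}$, $g=k^{|v|}([w_1]-[w_0])$ and $t_L=[uw_0^Lv]$.
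\end{proof}

\subsection{Seminorms and characteristic factors}\label{SS:seminorms}
For commuting $T_1,\ldots,T_\ell$ and finite sets $E_1,\ldots,E_\ell\subset\Z$, put
$$B_f(E_1,\ldots,E_\ell)=\E_{n_1^0,n_1^1\in E_1}\cdots\E_{n_\ell^0,n_\ell^1\in E_\ell}\int\prod_{\omega\in\{0,1\}^\ell}T_1^{-n_1^{\omega_1}}\cdots T_\ell^{-n_\ell^{\omega_\ell}}f\,d\mu.$$
By the mean ergodic theorem, the iterated limit of this quantity along the intervals $E_i=[0,N_i)$ is $\nnorm{f}_{T_1,\ldots,T_\ell}^{2^\ell}$, where $\nnorm{\cdot}_{T_1,\ldots,T_\ell}$ is Host's seminorm (\cite{Ho}). This seminorm is at most the $L^{2^\ell}$ norm. It is unchanged by passing to an extension or by inverting one of the $T_i$. We write $\cI(T)$ for the $\sigma$-algebra of $T$-invariant sets, and $\cW(X)=\cI(T_1)\vee\cdots\vee\cI(T_\ell)$.

\begin{theorem}[{\bf Host \cite{Ho}}]\label{T:Host}
Every system $(X,\mu,T_1,\ldots,T_\ell)$ has an extension $Y$ on which the seminorm vanishes for all functions orthogonal to $\cW(Y)$.
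\end{theorem}

For an ergodic system with one transformation, let $\cZ$ be the join of the Host--Kra factors of all orders. It is an inverse limit of ergodic nilsystems (\cite{HK}). Passing to a nonzero power of $T$ does not change the Host--Kra factors of positive order (\cite{L1}). Consequently, for every $M\in\N$,
\begin{equation}\label{E:HK}
\E(f|\cZ)=0\quad\Longrightarrow\quad\nnorm{f}_{T^M,\ldots,T^M}=0.
\end{equation}

\subsection{Nilsystems}\label{SS:nil}
We need three facts from \cite{L2}. A minimal nilsystem on a connected nilmanifold is totally ergodic. For every point $y$ of a nilsystem $(Y,S)$ there is $m$ such that the orbit closure of $y$ under $S^m$ is a connected minimal nilsystem. Finally, if $x$ is a point of a nilsystem $(X,T)$ and $p_0,\ldots,p_\ell$ are integer polynomials, then the sequence $(T^{p_0(n)}x,\ldots,T^{p_\ell(n)}x)$ is the image under a continuous map of an orbit $(S^ny)$ of some nilsystem.

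\subsection{A uniform recurrence theorem}
The following is the theorem of Bergelson and Leibman (\cite{BL}), in the uniform version given in \cite[Section 4]{FHK}.

\begin{theorem}\label{T:uniform}
Let $\mu(A)>0$, and let $\phi(n)$ be the measure of the intersection in part (iii) or (iv) of Theorem~B$'$, with $n$ in place of $r$. There is $c_0>0$ such that $\liminf_{N}\E_{0\leq n<N}\,\phi(mn)\geq c_0$ for every $m\in\N$.
\end{theorem}

\section{Sparse automatic sets}

\subsection{Single recurrence}
For the sets \eqref{E:simple}, divisibility forces an exact zero sum, to which Theorem~C applies. Reduction modulo $K^L-1$ is a standard device for exponential equations in one base.

\begin{proposition}\label{P:sparse1}
For a set $S\subset\N$ of the form \eqref{E:simple} the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is divisible.
\item[(ii)] There are $0\leq j<s$, integers $0\leq N_1\leq\cdots\leq N_j$, and integers $m_{j+1},\ldots,m_s\geq0$, in any order, such that
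$$c_0+\sum_{1\leq i\leq j}c_iK^{N_i}=0\qquad\text{and}\qquad\sum_{i>j}c_iK^{m_i}=0.$$
\item[(iii)] $S$ is a set of strong recurrence.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Choose $r_n\in S$ divisible by $n!$, with exponents $N_i(n)$. Along a subsequence, the first $j$ exponents are constant and the others tend to infinity. Let $c=c_0+\sum_{1\leq i\leq j}c_iK^{N_i}$. Any given power of $K$ divides both $(K-1)r_n$ and $(K-1)(r_n-c)$ when $n$ is large. So $c=0$, and $j<s$ because $r_n>0$.

Fix $L$ so large that $(K-1)\sum_i|c_i|\,K^{L-L/s}<K^L-1$, and then $n$ such that $K^L-1$ divides $r_n$. The residues modulo $L$ of the $N_i(n)$, $i>j$, leave a gap of length at least $L/s$ on the circle. Hence there is $t\geq0$ such that the least nonnegative residues $m_i$ of $N_i(n)+t$ are all at most $L-L/s$. The integer $(K-1)\sum_{i>j}c_iK^{m_i}$ is congruent to $(K-1)K^tr_n$, and so to $0$, modulo $K^L-1$. Its absolute value is less than $K^L-1$, so it vanishes.

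(ii)$\Rightarrow$(iii). The sequences $a_i(n)=c_iK^{m_i}(K^n-1)$, $i>j$, are integer valued and have sum zero. We have
$$r:=\sum_{i>j}a_i(n_i)=\sum_{i>j}c_iK^{m_i+n_i}.$$
If $n_{j+1}\geq L$, $n_{i+1}\geq n_i+L$ and $L$ is large, then $r\in S$. Also $K^L$ divides the positive integer $(K-1)r$, so $r\to\infty$ with $L$. Theorem~C gives $\limsup_{r\in S}\mu(A\cap T^{-r}A)\geq\mu(A)^s$.

(iii)$\Rightarrow$(i). Consider rotations of finite cyclic groups.
\end{proof}

\subsection{Failure of double recurrence}
Let $\Sigma_W$ be the set of positive integers that are sums of at most $W$ terms of the form $\pm k^n$, $n\geq 0$. We use Behrend's sum of squares of digits (\cite{Be}), together with several shifts that remove the carries.

\begin{proposition}\label{P:sparse2}
For every $W\in\N$ there is a finite coloring of $\N$ with no monochromatic progression $x,x+r,x+2r$ such that $r\in\Sigma_W$.
\end{proposition}

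\begin{proof}
Choose $h$ with $k^h\geq6W(W+1)$, and put
$$L=Wh+1,\qquad B=k^L,\qquad\rho=Wk^{L-h}.$$
Then $6\rho(W+1)\leq B$.

Let $r=\sum\pm k^{n_i}\in\Sigma_W$. For each $i$, exactly $h$ values of $t\in[0,L)$ place $n_i+t$ in $[L-h,L)$ modulo $L$. Some $t$ avoids all of these values. For this $t$ we can write
\begin{equation}\label{E:digits}
k^tr=\sum_br_bB^b,\qquad\sum_b|r_b|\leq\rho,
\end{equation}
where at least one and at most $W$ of the integers $r_b$ are nonzero.

By compactness it suffices to color $[1,N]$ with a number of colors independent of $N$. Fix a representation \eqref{E:digits} for each $r\in\Sigma_W\cap[1,N]$, and let $N'$ exceed all the positions $b$ that occur. For $0\leq t<L$ and $0\leq j\leq W$, let $Q_{t,j}(x)$ be the sum of the squares of the base $B$ digits of
$$y_{t,j}(x)=k^tx+6\rho j\sum_{0\leq b\leq N'}B^b.$$
Color $x$ by the residues of all the $Q_{t,j}(x)$ modulo $2\rho^2+1$.

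Consider a progression $x,x+r,x+2r$ in $[1,N]$ with $r\in\Sigma_W$, and take $t$ from \eqref{E:digits}. Let $\xi_b$ be the digit of $k^tx$ at a position $b\leq N'$. The corresponding digit of $y_{t,j}(x)$ is congruent to $\xi_b+6\rho j$ or to $\xi_b+6\rho j+1$ modulo $B$. It therefore lies in $[2\rho,B-2\rho)$, unless $\xi_b+6\rho j$ is congruent to an element of $[-2\rho-1,2\rho-1]$. The points $6\rho j$ are at circular distance at least $6\rho$ from each other, so this exception occurs for at most one $j$.

Hence some $j\in[0,W]$ is exceptional at none of the positions where $r_b\neq0$. For this $j$, adding $k^tr$ once or twice to $y_{t,j}(x)$ produces no carry. Thus
$$Q_{t,j}(x)-2Q_{t,j}(x+r)+Q_{t,j}(x+2r)=2\sum_br_b^2\in[2,2\rho^2],$$
and the progression is not monochromatic.
\end{proof}

\section{Automatic sets and $\ell$-recurrence}\label{S:multiple}

\subsection{Reduction of the main theorems to an ergodic theorem}
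For a bounded sequence $u$ on $\Z$ with values in a Hilbert space, define
$$\norm{u}_{g,K}=\lim_{L\to\infty}\ \sup_{t\in\Z}\norm{\E_{n\in C_L(g,K)}\,u(t+n)}.$$
The supremum is nonincreasing in $L$, because $C_{L+1}(g,K)$ is a disjoint union of two translates of $C_L(g,K)$.

For a bounded real sequence $\phi$, write $\phi_m(n)=\phi(mn)$ and set
$$\norm{\phi}_*=\inf_{m\in\N}\ \sup_{g,K}\norm{\phi_m}_{g,K}.$$
Since $\norm{\phi_{mq}}_{g,K}\leq\norm{\phi_m}_{qg,K}$, the infimum is a decreasing limit along $m=j!$. So $\norm{\cdot}_*$ is a seminorm, it is at most the supremum norm, and $\norm{\phi_m}_*=\norm{\phi}_*$ for every $m$.

\begin{definition}
The sequence $\phi$ is \emph{regular}, with \emph{mean} $c$, if $\norm{\phi-c}_*=0$.
\end{definition}

As $C_L(1,2)=[0,2^L)$, the mean of a regular sequence is
\begin{equation}\label{E:mean}
c=\lim_{j\to\infty}\liminf_{L\to\infty}\E_{0\leq n<2^L}\,\phi(j!\,n).
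\end{equation}

\begin{theorem}\label{T:regular}
The following sequences are regular:
\begin{enumerate}
\item[(a)] $\phi(n)=\int T^{p_0(n)}f_0\cdots T^{p_\ell(n)}f_\ell\,d\mu$, for integer polynomials $p_0,\ldots,p_\ell$;
\item[(b)] $\phi(n)=\int f_0\cdot T_1^nf_1\cdots T_\ell^nf_\ell\,d\mu$, for commuting $T_1,\ldots,T_\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~B$'$]
(i)$\Rightarrow$(iii), (iv). Let $\phi(n)$ be the measure of the relevant intersection. By Theorem~\ref{T:regular} it is regular. Its mean $c$ is positive by \eqref{E:mean} and Theorem~\ref{T:uniform}. Choose $m$ with $\sup_{g,K}\norm{\phi_m-c}_{g,K}<c/2$.

Lemma~\ref{L:dichotomy}(ii) gives $t_L+C_L(g,K)\subset R\cap m\N$ for all $L$. In particular $m$ divides $g$ and every $t_L$. So the average of $\phi$ over $t_L+C_L(g,K)$ is the average of $\phi_m$ over a translate of $C_L(g/m,K)$, and it exceeds $c/2$ for large $L$. Since $t_L\to\infty$, we have $\phi(r)>c/2$ for infinitely many $r\in R$.

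Each of (iii) and (iv) implies (ii) with $j=1$, by the correspondence principle.

(ii)$\Rightarrow$(i). Suppose that $R'=R\cap m\N$ is sparse, and let $j\in\N$. By Lemma~\ref{L:dichotomy}(i) there are $D,W\in\N$ with $DR'\subset\Sigma_W$. Then $D^jr^j\in\Sigma_{W^j}$ for all $r\in R'$. Let $\chi$ be the coloring that Proposition~\ref{P:sparse2} gives for $W^j$, and color $x$ by the pair $(\chi(D^jx),\ x\bmod m^j)$. If a progression with difference $r^j$, $r\in R$, were monochromatic, then $m^j$ would divide $r^j$, so $r\in R'$. This contradicts the choice of $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~A$'$]
If $R$ is richly divisible, apply Theorem~B$'$. Otherwise some $R\cap m\N$ is sparse, and it is still divisible. A finite union of sets that are not divisible is not divisible. So one of the sets \eqref{E:simple} that make up $R\cap m\N$ is divisible, and Proposition~\ref{P:sparse1} applies to it.
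\end{proof}

\subsection{Proof of the ergodic theorem}
We use two properties of the sets $C_L(g,K)$. First,
\begin{equation}\label{E:fourier}
\big|\widehat{C_L(g,K)}(\alpha)\big|=\prod_{j<L}|\cos(\pi gK^j\alpha)|
\end{equation}
is nonincreasing in $L$, and it tends to $0$ for irrational $\alpha$. Indeed, multiplication by $K$ expands distances to $\Z$ that are below $1/(2K)$, so the distance from $gK^j\alpha$ to $\Z$ is at least $1/(2K)$ infinitely often.

Second, the digit positions can be split into residue classes modulo $s$. For all $L_1,\ldots,L_s$ this gives
\begin{equation}\label{E:split}
\norm{u}_{g,K}\leq\sup_t\norm{\E_{n_1\in E_1}\cdots\E_{n_s\in E_s}\,u(t+n_1+\cdots+n_s)},
\end{equation}
where $E_i=C_{L_i}(gK^{i-1},K^s)$.

Take $s=2$, apply the Cauchy--Schwarz inequality in $n_2$, and let $L_2\to\infty$. With $\gamma_d(n)=\langle u(n+d),u(n)\rangle$ and arbitrary constants $c_d$, we obtain the van der Corput inequality
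\begin{equation}\label{E:vdC}
\norm{u}_{g,K}^2\leq\E_{h,h'\in C_H(g,K^2)}\Big(\operatorname{Re}c_{h-h'}+\norm{\gamma_{h-h'}-c_{h-h'}}_{gK,K^2}\Big)
\end{equation}
for every $H\in\N$.

The sets $C_L(g,K)$ need not be equidistributed modulo powers of $K$. The monotonicity in \eqref{E:fourier} is what allows us to compare them with arithmetic progressions all the same.

\begin{lemma}\label{L:linear}
Let $\phi$ be as in Theorem~\ref{T:regular}(b), with $\ell\geq1$ and $|f_i|\leq1$ for $i\geq1$. Then for all $g,K$,
$$\norm{\phi}_{g,K}\leq\sup_{M\in\N}\nnorm{f_0}_{T_1^M,\ldots,T_\ell^M}.$$
Moreover, Host's seminorm does not decrease when one of the transformations is replaced by a nonzero power of itself.
\end{lemma}

\begin{proof}
In the integral defining $\phi(t+n_1+\cdots+n_\ell)$, compose with $T_1^{-n_1}\cdots T_\ell^{-n_\ell}$. For $i\geq1$ the factor containing $f_i$ no longer depends on $n_i$. So $\ell$ applications of the Cauchy--Schwarz inequality give
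\begin{equation}\label{E:box}
\sup_t\big|\E_{n_1\in E_1}\cdots\E_{n_\ell\in E_\ell}\,\phi(t+n_1+\cdots+n_\ell)\big|^{2^\ell}\leq B_{f_0}(E_1,\ldots,E_\ell).
\end{equation}
If all the sets except $E_i$ are fixed, then $B_{f_0}=\int|\widehat{E_i}|^2d\sigma$, where $\sigma$ is an average of spectral measures for $T_i$. By \eqref{E:fourier}, when $E_i=C_{L_i}(g_i,K_i)$ for all $i$, the quantity $B_{f_0}$ is nonincreasing in each $L_i$. Let $\beta$ be its infimum over $L_1,\ldots,L_\ell$. It is a function of the pairs $(g_i,K_i)$.

Fix $i$, and let $\sigma_\infty$ be a weak limit point of the measures $\sigma$ as the other lengths tend to infinity. It does not depend on $(g_i,K_i)$. By monotonicity,
$$\beta=\lim_{L\to\infty}\int\big|\widehat{C_L(g_i,K_i)}\big|^2d\sigma_\infty\leq\sigma_\infty(\Q/\Z).$$
If $(g_i,K_i)=(M,2)$, the same limit equals $\sigma_\infty(\{\alpha\colon M\alpha=0\})$. This number does not decrease when $M$ is replaced by a multiple, and it tends to $\sigma_\infty(\Q/\Z)$ along $M=j!$.

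Thus we can replace the pairs $(g_i,K_i)$, one after another, by pairs $(M_i,2)$, with an arbitrarily small loss in $\beta$. For the pairs $(M_i,2)$ we have $\beta=\nnorm{f_0}^{2^\ell}_{T_1^{M_1},\ldots,T_\ell^{M_\ell}}$. The monotonicity in $M$ proves the last assertion of the lemma, and it lets us take all the $M_i$ equal. Starting from the pairs $(gK^{i-1},K^\ell)$ and using \eqref{E:split} and \eqref{E:box}, we get the first assertion.
\end{proof}

The next proof is Bergelson's PET induction (\cite{B}), arranged as in \cite{L1}.

\begin{lemma}\label{L:PET}
Let $\phi$ be as in Theorem~\ref{T:regular}(a), with $T$ ergodic, $\ell\geq1$, and $p_i-p_j$ nonconstant for $i\neq j$. If one of the functions is orthogonal to $\cZ$, then $\norm{\phi}_{g,K}=0$ for all $g,K$.
\end{lemma}

\begin{proof}
Assume that $|f_i|\leq1$ and $\E(f_1|\cZ)=0$. The largest degree $D$ of a difference $p_i-p_j$ is attained by some $p_1-p_j$. After renumbering the other functions and composing with $T^{-p_0(n)}$, we may assume that $p_0=0$ and $\deg p_1=D$.

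For families normalized in this way, let $w_j$ be the number of different leading coefficients among the members of degree $j\geq1$. We compare two weights $(w_j)$ at the largest index where they differ. This is a well ordering, and we use induction on it.

If $D=1$, compose with $T^{-p_1(n)}$ and apply Lemma~\ref{L:linear} with $f_1$ in the role of $f_0$. The transformations involved are nonzero powers of $T$. By the last assertion of that lemma and \eqref{E:HK}, all the seminorms that occur vanish.

Let $D\geq2$. If some $p_i$, $i\geq1$, has a leading term different from that of $p_1$, let $q$ be such a polynomial of least degree. Otherwise let $q=p_1$. Put $u(n)=\prod_{i\geq1}T^{p_i(n)}f_i$, so that $\norm{\phi}_{g,K}\leq\norm{u}_{g,K}$. Then
$$\gamma_d(n)=\int\prod_{i\geq1}T^{p_i(n+d)-q(n)}f_i\cdot\prod_{i\geq1}T^{p_i(n)-q(n)}f_i\;d\mu.$$
Merge the factors whose exponents differ by constants. The factors with constant exponent form the new $f_0$. Since $D\geq2$, each $p_1(n+d)-p_i(n)$ is constant for at most one $d$. So for all but finitely many $d$, the factor $T^{p_1(n+d)-q(n)}f_1$ is merged with no other.

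The exponent of this factor has the largest degree in the new family. That degree is $D$ if $q\neq p_1$, and $D-1$ if $q=p_1$. The new weight is smaller, because $w_j$ is unchanged for $j>\deg q$ and drops by one for $j=\deg q$. By induction, $\norm{\gamma_d}_{gK,K^2}=0$ for all but finitely many $d$. Each value of $h-h'$ in \eqref{E:vdC} has probability at most $2^{-H}$. Taking $c_d=0$ and $H\to\infty$, we get $\norm{u}_{g,K}=0$.
\end{proof}

\begin{lemma}\label{L:nil}
Let $(Y,S)$ be a connected minimal nilsystem, $y\in Y$ and $F\in C(Y)$. The sequence $u(n)=F(S^ny)$ satisfies $\norm{u-\int F}_{g,K}=0$ for all $g,K$.
\end{lemma}

\begin{proof}
We use induction on the nilpotency class, the one point system being trivial. By uniform approximation we may assume that $F$ transforms by a character under the last nontrivial term of the lower central series. If this character is trivial, $F$ descends to a nilsystem of lower class and we are done.

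Otherwise $\int F=0$, and each $S^dF\cdot\overline F$ descends to that nilsystem. So $\norm{\gamma_d-c_d}_{gK,K^2}=0$ with $c_d=\int S^dF\cdot\overline F$. By \eqref{E:vdC},
$$\norm{u}_{g,K}^2\leq\int\big|\widehat{C_H(g,K^2)}\big|^2d\sigma_F,$$
where $\sigma_F$ is the spectral measure of $F$. By total ergodicity $\sigma_F$ gives no mass to the rationals. Hence the right side tends to $0$ as $H\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:regular}]
The regular sequences form a vector space. It is closed under $\norm{\cdot}_*$, because the means of two regular sequences differ by at most their $\norm{\cdot}_*$ distance. It is also closed under integration of uniformly bounded measurable families. Indeed, the means are measurable by \eqref{E:mean}, and dominated convergence gives $\norm{\int\psi_x\,dx}_*\leq\int\norm{\psi_x}_*\,dx$. We assume throughout that $|f_i|\leq1$.

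(a) By the ergodic decomposition we may assume that $T$ is ergodic. Merge the factors whose exponents differ by constants. If only one factor remains, $\phi$ is constant. Otherwise Lemma~\ref{L:PET} allows us to replace each $f_i$ by $\E(f_i|\cZ)$. Approximating in $L^1$ by functions bounded by $1$, we may then assume that $X$ is a nilsystem and that the $f_i$ are continuous.

For each $x\in X$, put $\psi_x(n)=\prod_if_i(T^{p_i(n)}x)$. By Section~\ref{SS:nil} there is $m$, depending on $x$, such that $\psi_x(mn)$ has the form considered in Lemma~\ref{L:nil}. So $\psi_x$ is regular, and so is $\phi=\int\psi_x\,d\mu(x)$.

(b) We use induction on $\ell$ and the method of extensions of Austin (\cite{Au}) and Host (\cite{Ho}). For $\ell=0$ the sequence is constant. Let $\ell\geq1$ and $\eta>0$. Consider all pairs consisting of an integer $M\geq1$ and an extension $(Y,S_1,\ldots,S_\ell)$ of $(X,T_1^M,\ldots,T_\ell^M)$. Choose one for which $\norm{\E(f_0|\cW(Y))}_2^2$ is within $\eta$ of its supremum, and put $F=\E(f_0|\cW(Y))$.

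Given $M'\in\N$, let $Y'$ be the extension of $(Y,S_1^{M'},\ldots,S_\ell^{M'})$ provided by Theorem~\ref{T:Host}. Then $\cW(Y)\subset\cW(Y')$, so the choice of $Y$ gives $\norm{\E(f_0-F|\cW(Y'))}_2^2\leq\eta$. Hence
$$\nnorm{f_0-F}_{S_1^{M'},\ldots,S_\ell^{M'}}\leq\norm{\E(f_0-F|\cW(Y'))}_{2^\ell}\leq2\eta^{1/2^\ell}.$$
This bound is independent of $M'$. By Lemma~\ref{L:linear}, replacing $f_0$ by $F$ changes the sequence
$$\phi(Mn)=\int_Yf_0\cdot S_1^nf_1\cdots S_\ell^nf_\ell$$
by at most $2\eta^{1/2^\ell}$ in $\norm{\cdot}_*$.

The function $F$ is an $L^1$ limit of finite sums of products $h_1\cdots h_\ell$, where $h_i$ is bounded and $S_i$-invariant. For such a product,
$$\int h_1\cdots h_\ell\cdot S_1^nf_1\cdots S_\ell^nf_\ell=\int h_\ell f_\ell\cdot\prod_{1\leq i<\ell}(S_iS_\ell^{-1})^n(h_if_i),$$
which is regular by induction. So $\phi_M$, and therefore $\phi$, is within $2\eta^{1/2^\ell}$ of a constant in $\norm{\cdot}_*$. Since $\eta$ is arbitrary, $\phi$ is regular.
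\end{proof}

\subsection{Further questions}
Our results leave one case undecided for the powers of an automatic set, namely single recurrence when the set is divisible but not richly divisible. Theorem~C does not apply to it, because the exponents that appear in $(\sum c_iK^{N_i})^j$ cannot be varied independently.

\begin{question}
If $R$ is a divisible automatic set, is $R^j$ a set of recurrence for every $j$? The first case is $\{(2^a-2^b)^2\colon a>b\}$.
\end{question}

\begin{question}
Do parts (iii) and (iv) of Theorem~B$'$ have a common extension to polynomial iterates of commuting transformations?
\end{question}

\section{Appendix: Deciding recurrence for automatic sets}

\begin{theorem}
There is an algorithm that, given a finite automaton accepting the base $k$ expansions of a set $R\subset\N$, decides whether $R$ is divisible and whether it is richly divisible.
\end{theorem}

\begin{proof}
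Take the automaton to be deterministic, with $q$ states, reading the most significant digit first. Call a state \emph{branching} if it carries two distinct loops $w_0,w_1$ of the same length. For each branching state fix such a pair with $[w_1]>[w_0]$. These data can be found from the product of the automaton with itself. Let
$$m_0=k^q\prod\big([w_1]-[w_0]\big),$$
where the product is over the branching states. We claim that if $R\cap m_0\N$ is not sparse, then $R$ is richly divisible. This decides rich divisibility.

Consider a path from the initial state that avoids the branching states. It consists of a loop up to the last visit to its first state, then one transition, then a loop up to the last visit to the next state, and so on. There are at most $q$ stages, and each loop is determined by its length. So there are at most $((n+1)(k+1))^q$ such paths of length at most $n$.

Since $R\cap m_0\N$ is not sparse, it therefore has an element $[uv0^q]$ such that $u$ leads to a branching state. Let $w_0,w_1$ be the loops chosen there. Put $g=[w_1]-[w_0]$ and $K=k^{|w_0|}$, and note that $g$ divides $[uv]$. Some state repeats while $0^q$ is read. Hence there is $\lambda\geq1$ such that
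$$k^{q+j\lambda}[uzv]\in R\quad\text{for all } j\geq0\text{ and }z\in\{w_0,w_1\}^*.$$
It remains to show that, for $m$ coprime to $k$, the multiples of $m$ among the numbers $[uzv]$ do not form a sparse set.

Choose $N\geq 1$ with $K^N\equiv1\pmod{m(K-1)}$. Then $[uw_0^{NL}v]\equiv[uv]\pmod m$ for all $L$. Number the copies of $w_0$ from the right, starting with $0$. Changing any of the copies numbered $0,N,\ldots,(L-1)N$ into $w_1$ adds $gk^{|v|}$ modulo $m$. Since $g$ divides $[uv]$ and $k$ is invertible modulo $m$, we reach a multiple of $m$ whenever the number of changes lies in a certain residue class modulo $m$. For $L\geq m$ there are at least $2^{L-m}$ such choices. This proves the claim.

Now suppose that $R\cap m_0\N$ is sparse. Equality of regular languages is decidable, so a search finds a decomposition of $R\cap m_0\N$ into sets of the form \eqref{E:simple}. Then run two searches in parallel. The first looks for $m$ with $R\cap m\N=\emptyset$. The second looks for a solution of the equations in Proposition~\ref{P:sparse1}(ii) for one of the sets in the decomposition. By that proposition exactly one of the searches ends, and this decides divisibility.
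\end{proof}

\end{document}
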